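\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sub}{\subseteq}

\title{On model completeness and henselianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every henselian valued field of characteristic $0$ is elementarily equivalent to the henselization of a field that is model complete in the pure language of rings and carries no henselian valuation. In this field every formula is equivalent to a formula of the Macintyre language with four existential quantifiers. In residue characteristic $0$ the residue field and the value group may be prescribed, together with arbitrary extra structure. It follows that every countable structure, for instance the ring of integers, is interpretable in a model complete field. We also give a sharp condition under which full quantifier elimination in the Macintyre language forces henselianity.
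\end{abstract}

\maketitle

\section{Introduction}

Tarski's theorem on real closed fields and Macintyre's theorem on $p$-adically closed fields~\cite{Ma76} both derive quantifier elimination (QE) from the existence of roots of polynomials. These implications can be reversed:

\begin{thm}[Macintyre, McKenna, van den Dries~\cite{MMV83}]
An ordered field that admits QE is real closed. A $p$-field that admits QE in the Macintyre language $\LL_{Mac}$ is $p$-adically closed.
\end{thm}

In a $p$-field the power predicates $P_n$ are inherited from an ambient $p$-adically closed field. It is asked in~\cite{MMV83} what happens when they denote the $n$th powers of the field itself. Yin~\cite{Yin} obtained henselianity in this setting under additional algebraic hypotheses, and proved a converse to Pas's QE theorem for valued fields whose value group is a $\Z$-group. He proposed to call a language natural for a property if QE in the language characterizes the property, and he also considered the variant in which QE is weakened to model completeness.

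Behind these results lies a general question: how much does the simplicity of its definable sets tell us about a field? Model completeness in the language of rings does not give henselianity, as some pseudofinite fields show.\ Still, it was long suspected to force algebraic tameness. Macintyre asked whether a model complete field has a bounded Galois group, and Junker and Koenigsmann~\cite{JK} asked whether an infinite one is large. Both questions were settled recently:

\begin{thm}[Johnson, Ye~\cite{JY}]
There is a model complete field that is not large and has an unbounded Galois group.
\end{thm}

These fields are obtained by forbidding points on a curve; see~\cite{SY} for varieties of higher dimension. The fields of~\cite{JY} are still tame from the logical point of view. They are NSOP$_4$, so they interpret no infinite linear order. Indeed, Walsberg and Ye~\cite{WY} observe that every field whose theory is understood either interprets the integers or admits a reduction of all formulas to simple ones, and never both.

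We show that model completeness, even in a form close to QE in $\LL_{Mac}$, places no restriction on what a field can interpret, and none on the theory of its henselization. The terms in the following theorem are recalled in Section~\ref{s:prelim}.

\begin{thm}\label{main}
Let $T$ be a complete, algebraically bounded theory of large fields of characteristic $0$, in a countable language that expands the language of rings. Then there are a model $E$ of $T$ and a subfield $K$, with $E/K$ algebraic, such that:
\begin{enumerate}
\item $K$ meets every infinite definable subset of $E$;
\item if $D\sub E^n$ is $\emptyset$-definable then $D\cap K^n$ is $\emptyset$-definable in the pure field $K$;
\item every formula $\theta(\bar X)$ in the language of rings is equivalent in $K$ to a formula
\begin{equation}\label{normal}
\exists Z\,\exists Y_1\,\exists Y_2\,\exists Y_3\ \bigwedge_{j} P_2\bigl(H_j(\bar X,Z,Y_1,Y_2,Y_3)\bigr),
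\end{equation}
where the $H_j$ are polynomials over $\Z$; in particular the pure field $K$ is model complete;
\item $K$ is not large, and so carries no henselian valuation.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:val}
In each of the following cases there is a valued field $(K,v)$ as described, such that $K$ satisfies \textup{(3)} and \textup{(4)} and the valuation ring is existentially $\emptyset$-definable in the pure field $K$.
\begin{enumerate}
\item[(a)] The henselization of $(K,v)$ is elementarily equivalent to a given henselian valued field of characteristic $0$.
\item[(b)] $(K,v)$ is a valued subfield of $\Q_p$.
\item[(c)] The residue field is a given countable field $k$ of characteristic $0$ and the value group is a given countable ordered abelian group $\Gamma\neq 0$. Moreover, if $k$ and $\Gamma$ are each given countably many additional relations, then these are $\emptyset$-definable in $K$, and $K$ induces no further definable sets on $k$ or on $\Gamma$.
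\end{enumerate}
\end{cor}

\begin{cor}\label{cor:univ}
Every countable structure in a countable language is interpretable without parameters in a model complete field. In particular, some model complete field interprets the ring $\Z$.
\end{cor}

We do not settle the question of~\cite{MMV83} itself, which concerns formulas with no quantifiers at all. For that case we prove the following. It replaces the prohenselianity and conservativity hypotheses of~\cite[Section~3]{Yin} by a necessary condition.

\begin{thm}\label{thm:qe}
Let $(K,v)$ be a valued field of characteristic $0$ that is tight or has residue characteristic $0$. Suppose that it admits QE in $\LL_{Mac,D}$, possibly with parameters. Then $v$ is henselian if and only if $1+n^2\MM\sub P_n$ for all $n>1$.
\end{thm}

Section~\ref{s:squares} contains the geometry that we need. Theorem~\ref{main} is proved in Section~\ref{s:mc}, the corollaries in Section~\ref{s:hens}, and Theorem~\ref{thm:qe} in Section~\ref{s:qe}. Section~\ref{s:nat} returns to the naturality of languages.

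\section{Preliminaries}\label{s:prelim}

All fields have characteristic $0$, except possibly residue fields, and valuations are nontrivial unless they arise as coarsenings. So $L/K$ is regular if and only if $K$ is relatively algebraically closed in $L$. We write $\OO$ and $\MM$ for a valuation ring and its maximal ideal.

The language $\LL_{Mac}$ expands the language of rings by a predicate for $\OO$ and predicates $P_n$. Here $P_n$ always denotes the nonzero $n$th powers of the field under discussion. The language $\LL_{Mac,D}$ also has a function $D(x,y)$, equal to $x/y$ if $y\ne0$ and $v(x)\ge v(y)$, and to $0$ otherwise. Following~\cite{Yin}, a valued field of residue characteristic $p$ is \emph{tight} if $v(p)$ lies in every nonzero convex subgroup of the value group.

A field $E$ is \emph{large} if it is existentially closed in $E((s))$. Algebraically closed, real closed and henselian fields are large; see~\cite{Pop}.

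\begin{defn}[cf.~\cite{vdD}]\label{def:ab}
Let $T$ be a complete theory of fields, possibly with extra structure. Let $k_0$ be a purely transcendental extension of $\Q$ whose elements are named by constants; usually $k_0=\Q$. We call $T$ \emph{algebraically bounded} (over $k_0$) if for each formula $\varphi(X,\bar Y)$ there are $G_1,\dots,G_r\in k_0[X,\bar Y]$ with the following property. Whenever $\varphi(X,\bar c)$ defines a finite set in a model of $T$, some $G_i(X,\bar c)$ is a nonzero polynomial that vanishes on this set.
\end{defn}

\begin{lem}\label{examples}
The theory of a henselian valued field is algebraically bounded. In residue characteristic $0$ this remains true after adding an angular component map and arbitrary relations on the residue field and on the value group. In that case every definable relation on either of these two sorts is definable within that sort.
\end{lem}

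\begin{proof}
In residue characteristic $0$ field quantifiers can be eliminated~\cite{Pas}, and this is unaffected by the added relations~\cite[Appendix~A]{Rid}. The last assertion follows. Moreover the truth of $\varphi(X,\bar c)$ depends on $X$ only through the values and angular components of finitely many $G(X,\bar c)$ with $G\in\Z[X,\bar Y]$. These are locally constant away from the roots of the nonzero polynomials $G(X,\bar c)$. So a finite definable set consists of such roots. In arbitrary residue characteristic the same argument applies with leading terms in place of values and angular components~\cite{Fl}; see also~\cite{vdD}.
\end{proof}

Fix $T$ as in Theorem~\ref{main} and a very saturated and homogeneous model $\EE$. After changing the language definitionally we may assume that $T$ has QE, and that its language $\LL$ consists of the ring operations, the constants for $k_0$, and relation symbols. A \emph{$T$-field} is a subfield of a model of $T$ that contains $k_0$, with the induced $\LL$-structure. We regard $T$-fields as small subfields of $\EE$.

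\begin{lem}\label{generic}
Let $K$ be a $T$-field.
\begin{enumerate}
\item For each formula $\varphi(U_1,\dots,U_e,\bar Y)$ there is a quantifier-free formula $\varphi^{gen}(\bar Y)$, independent of $K$, with the following property. For $\bar c$ in $K$, $\varphi^{gen}(\bar c)$ holds if and only if $\varphi(\bar U,\bar c)$ has a solution in $\EE$ that is algebraically independent over $K$.
\item If $F\sub K$ and $F\sub K'$ are $T$-fields, then some image of $K'$ under an automorphism of $\EE$ over $F$ is algebraically free from $K$ over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
By Definition~\ref{def:ab}, $T$ eliminates $\exists^\infty$, and a set in one variable that is definable over a $T$-field is infinite if and only if it contains an element transcendental over that field. By induction on $e$ we may take $\varphi^{gen}$ equivalent to $\exists^\infty U_1\cdots\exists^\infty U_e\,\varphi$. For (2), apply (1) and compactness to the type over $F$ of a transcendence basis of $K'/F$.
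\end{proof}

The proof of Theorem~\ref{main} has three steps.

\begin{itemize}
\item \textbf{Step 1}. To each formula $\psi$ in a suitable class we attach an existential formula $\pi_\psi$ that only asks for certain elements to be squares. We consider the $T$-fields in which $\pi_\psi$ implies $\psi$, and show that a witness for $\pi_\psi$ can be adjoined wherever $\psi$ holds. The difficulty is to do this without creating witnesses anywhere else.
\item \textbf{Step 2}. We show that the existentially closed ones among these fields form an elementary class.
\item \textbf{Step 3}. We describe types by an amalgamation argument and deduce the normal form~\eqref{normal}.
\end{itemize}

Coding a structure by the presence or absence of rational points is an old idea; see~\cite{FK,MPSS}. The fields produced there are not claimed to be model complete. The use of bounded families of maps to curves to obtain a model companion comes from~\cite{JY}, and the role of $\exists^\infty$ in Step~2 is the same as in the theory of generic predicates~\cite{CP}. What is new is the code of Step~1, which works for all tuples at once and is compatible with the other two steps.

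\section{Square values in function fields}\label{s:squares}

For a polynomial $f$ and a field $L$ put
\[
U_f(L)=\{x\in L: f(x)\in P_2\}.
\]
If $f$ is squarefree of degree $2n$, let $C_f$ be the smooth projective curve $Y^2=f(X)$. It has genus $n-1$. We use the polynomials
\[
f_0=(X^2+1)^4+1,\qquad f_n=X^{2n}-X-1\quad(n\ge5),
\]
all of which are monic, squarefree and of even degree.

\begin{lem}\label{curves}
\begin{enumerate}
\item $U_{f_0}(k_0)=\emptyset$.
\item Let $n\geq5$, and let $m=0$ or $m\ge5$. If there is a nonconstant morphism $C_{f_m}\to C_{f_n}$ over an algebraically closed field, then $m=n$ and the morphism preserves the coordinate $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The curve $Y^2=U^4+1$ has genus $1$, so its $k_0$-points are rational. By Fermat they all have $U=0$. But $x^2+1\neq0$ for $x\in k_0$.

(2) For genus reasons $m\neq0$. By~\cite{Os} the Galois group of $X^N-X-1$ over $\Q$ is $S_N$. By Zarhin's theorem~\cite{Za}, if $f$ has degree $N\ge5$ and Galois group $S_N$, then the Jacobian of $C_f$ has geometric endomorphism ring $\Z$. So the Jacobian of $C_{f_m}$ is simple, and $m=n$. By the Riemann--Hurwitz formula the morphism is an automorphism. It acts as $\pm1$ on the Jacobian, and so is the identity or the hyperelliptic involution.
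\end{proof}

The next fact is the theorem of de Franchis. The usual statement is the case of transcendence degree $1$, and the general case follows by passing through a chain of relatively algebraically closed subfields.

\begin{fact}\label{deF}
If $L/K$ is finitely generated and regular, then $U_{f_n}(L)\setminus K$ is finite for every $n\ge5$.
\end{fact}

\subsection{Kummer covers of affine three-space}

Let $K$ be a field and $m\geq3$. Let $\ell_1,\dots,\ell_m\in K[Y_1,Y_2,Y_3]$ have degree $1$, and suppose that any three of their linear parts are linearly independent. Let $g_1,\dots,g_m$ be distinct polynomials among $f_0,f_5,f_6,\dots$, of degrees $n_1,\dots,n_m$. Put
\[
L=K(\bar Y)(w_1,\dots,w_m),\qquad w_j^2=g_j(\ell_j).
\]
The polynomials $g_j(\ell_j)$ are squarefree and pairwise coprime. So $L/K(\bar Y)$ has Galois group $(\Z/2)^m$, also after any extension of $K$, and $L/K$ is regular.

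\begin{prop}\label{rigid}
For every $n\ge5$ we have $U_{f_n}(L)\setminus K=\{\ell_j: g_j=f_n\}$.
\end{prop}

No genericity is assumed about the constant terms of the $\ell_j$. This is essential, because they will carry the tuple to be coded.

For the proof we may assume that $K$ is algebraically closed. Let $V$ be the normalization of $\mathbb{P}^3$ in $L$. Let $\Omega$ be the space of closed rational $1$-forms on $V$ that are regular at the generic point of every prime divisor.

\begin{lem}\label{forms}
Every element of $\Omega$ has the form $\sum_j h_j\,d\ell_j/w_j$ with $h_j\in K(\ell_j)$.
\end{lem}

\begin{proof}
The space $\Omega$ is stable under the Galois group. So it is spanned by eigenvectors $\eta=\theta/w_S$, where $S\sub\{1,\dots,m\}$, $w_S=\prod_{j\in S}w_j$, and $\theta\neq0$ is a rational $1$-form on $\mathbb{A}^3$. Put $N=\sum_{j\in S}n_j$.

Along a prime divisor of $\mathbb{A}^3$ outside the branch locus, $\theta$ is regular. Consider a branch plane $\ell_j=\rho$, where $g_j(\rho)=0$. Complete $\ell_j$ to affine coordinates $\ell_j,y,y'$ and write $\theta=A\,d\ell_j+B\,dy+B'\,dy'$. At a divisor of $V$ above this plane, $w_j$ is a uniformizer and the forms $dw_j,dy,dy'$ are a local basis. Also $d\ell_j$ is a unit times $w_j\,dw_j$, and $A,B,B'$ have even order. Hence $A,B,B'$ are regular along the plane, and $B,B'$ vanish on it if $j\in S$. We conclude that $\theta$ has polynomial coefficients and that
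\begin{equation}\label{tangent}
g_j(\ell_j)\ \text{ divides }\ \theta\wedge d\ell_j\qquad(j\in S).
\end{equation}

Let $\delta$ be the largest degree of a coefficient of $\theta$. In the coordinates $1/Y_3$, $Y_1/Y_3$, $Y_2/Y_3$ one sees that $\theta$ has a pole of order at least $\delta+1$ along the plane at infinity. The cover is unramified there, since the $n_j$ are even, and $w_S$ has a pole of order $N/2$. Hence $\delta<N/2$. In particular $S\neq\emptyset$.

Suppose that $n_i<N/2$ for all $i\in S$. Let $i\in S$ and let $H$ be a branch plane $\ell_i=\rho$. The branch planes that belong to the indices $j\in S\setminus\{i\}$ cut $H$ in $N-n_i$ lines. These lines are distinct, because any three linear parts are independent. On such a line $\theta\wedge d\ell_i=\theta\wedge d\ell_j=0$ by~\eqref{tangent}, so all coefficients of $\theta$ vanish on it. As $N-n_i>\delta$, they vanish on $H$. Thus they are divisible by $\prod_{i\in S}g_i(\ell_i)$, which has degree $N>\delta$. This contradicts $\theta\neq0$.

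So $n_i\ge N/2>\delta$ for some $i\in S$. By~\eqref{tangent}, $\theta=h\,d\ell_i$ for a nonzero polynomial $h$. Since $\eta$ is closed, $h/w_S$ is algebraic over $K(\ell_i)$. Its square $h^2/\prod_{j\in S}g_j(\ell_j)$ therefore lies in $K(\ell_i)$. This function has odd order along every branch plane that belongs to an index in $S$. Hence $S=\{i\}$ and $h\in K(\ell_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
We use the wedge product argument of Castelnuovo and de Franchis. Let $x\in L\setminus K$ and $f_n(x)=u^2$ with $u\in L$. The forms $\omega=dx/u$ and $\omega'=x\,dx/u$ are pulled back from regular forms on $C_{f_n}$. A rational map from $V$ to a projective curve is defined in codimension one, so both lie in $\Omega$. By Lemma~\ref{forms} write
\[
\omega=\sum_j h_j\,d\ell_j/w_j,\qquad \omega'=\sum_j h'_j\,d\ell_j/w_j .
\]
We have $\omega\wedge\omega'=0$. The terms of this product that belong to different pairs $\{i,j\}$ lie in different eigenspaces, and so $h_ih_j'=h_jh_i'$ for all $i,j$.

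Choose $i$ with $h_i\ne0$. Then $\omega'=(h_i'/h_i)\omega$, so $x=h'_i/h_i\in K(\ell_i)$. There is only one such $i$, because $K(\ell_i)\cap K(\ell_j)=K$ for $i\ne j$. Hence $\omega=h_i\,d\ell_i/w_i$ and $u=dx/\omega\in K(\ell_i,w_i)$. Thus $(x,u)$ defines a nonconstant morphism $C_{g_i}\to C_{f_n}$. By Lemma~\ref{curves}, $g_i=f_n$ and $x=\ell_i$. The other inclusion is obvious.
\end{proof}

\subsection{Composita and degree bounds}

The next two lemmas are standard consequences of hyperbolicity; compare~\cite{JY}.

\begin{lem}\label{compositum}
Let $K_1,K_2$ be regular extensions of $F$ that are linearly disjoint over $F$. Then $U_{f_n}(K_1K_2)\sub K_1\cup K_2$ for every $n\ge5$.
\end{lem}

\begin{proof}
Let $x\in U_{f_n}(K_1K_2)\setminus K_1$. We may assume that $K_2/F$ is finitely generated. Take infinitely many copies $K_1^{(i)}$ of $K_1$ that, together with $K_2$, are linearly disjoint over $F$. Let $M$ be the compositum of the copies, and let $x^{(i)}\in K_1^{(i)}K_2$ be the copy of $x$. Since $M\cap K_1^{(i)}K_2=K_1^{(i)}$, all $x^{(i)}$ lie in $U_{f_n}(MK_2)\setminus M$. This set is finite by Fact~\ref{deF}. So $x^{(i)}=x^{(j)}$ for some $i\neq j$, and this element lies in $K_1^{(i)}K_2\cap K_1^{(j)}K_2=K_2$.
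\end{proof}

\begin{lem}\label{bound}
For all $e,\gamma$ there is a number $B$ with the following property. Let $G\in K[U_1,\dots,U_e,V]$ be absolutely irreducible, monic in $V$, and of total degree at most $\gamma$. Let $L=K(\bar t,s)$ be its function field. If $n\geq5$ and $x\in U_{f_n}(L)\setminus K$, then $n\le B$, and $H(\bar t,x)=0$ for some nonzero $H\in K[\bar U,X]$ of total degree at most $B$.
\end{lem}

\begin{proof}
Let $H$ be irreducible with $H(\bar t,x)=0$. Then $\deg_XH\le\gamma$. Some $U_\nu$ occurs in $H$, since $x$ is transcendental over $K$. Fix any such $\nu$. Put $\kappa_0=K(t_\mu:\mu\ne\nu)$ and let $\kappa$ be its relative algebraic closure in $L$. Then $[\kappa:\kappa_0]\le\gamma$ and $x$ is transcendental over $\kappa$.

Now $L/\kappa$ is the function field of a component of a plane curve of degree at most $\gamma$. So its genus $g$ satisfies $2g-2\le\gamma^2$. With $u^2=f_n(x)$, the Riemann--Hurwitz formula gives
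\[
[L:\kappa(x,u)]\,(2n-4)\le\gamma^2 .
\]
Therefore $n\le\gamma^2$, and $\deg_{U_\nu}H=[\kappa_0(x,t_\nu):\kappa_0(x)]\le[L:\kappa_0(x)]\le2\gamma^3$.
\end{proof}

\section{Model completeness and the Macintyre language}\label{s:mc}

\subsection{Step 1: Coding formulas by squares}

\begin{defn}
A formula $\psi(\bar X)$ is \emph{persistent} if it is a positive Boolean combination of quantifier-free $\LL$-formulas and formulas $\forall Z\ G(\bar X,Z)\ne0$ with $G\in k_0[\bar X,Z]$.
\end{defn}

Persistent formulas are universal. If $L/K$ is a regular extension of $T$-fields, then a tuple from $K$ satisfies the same persistent formulas in $K$ and in $L$.

For each persistent formula $\psi(X_1,\dots,X_n)$ put $d=d(\psi)=n+3$. Choose polynomials $f_{\psi,1},\dots,f_{\psi,2d-1}$ from the list $f_5,f_6,\dots$, in such a way that no member of the list is ever used twice, whether for the same formula or for different ones. Put $f_{\psi,2d}=f_0$.

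\begin{defn}
A \emph{$\psi$-pattern} in a field $K$ is a polynomial $Q\in K[W]$ of degree less than $d$ such that
\[
Q(j)\in U_{f_{\psi,j}}(K)\qquad(j=1,\dots,2d).
\]
Its \emph{label} is the tuple of its coefficients at $1,W,\dots,W^{n-1}$. Its \emph{marked values} are $Q(1),\dots,Q(2d-1)$. Let $\pi_\psi(\bar X)$ be the formula
\[
\exists Y_1\exists Y_2\exists Y_3\ \bigwedge_{j=1}^{2d}P_2\Bigl(f_{\psi,j}\Bigl(\sum_{i=1}^{n}X_i\,j^{\,i-1}+j^n(Y_1+jY_2+j^2Y_3)\Bigr)\Bigr),
\]
which says that $\bar X$ is the label of a $\psi$-pattern. A $T$-field is \emph{sound} if it satisfies $\forall\bar X\,(\pi_\psi\to\psi)$ for every persistent $\psi$.
\end{defn}

Soundness is expressed by universal sentences, so the sound $T$-fields are the models of an inductive theory. We shall often use two observations. The first is the redundancy of a Reed--Solomon code.

\begin{itemize}
\item[(A)] If the $2d-1$ marked values of a pattern are divided into two classes, then one class has at least $d$ members. Any $d$ marked values determine the pattern, whose coefficients are $\Q$-linear combinations of them.
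\item[(B)] Let $K$ be sound and $L/K$ a regular extension of $T$-fields. A $\psi$-pattern in $L$ with coefficients in $K$ is a $\psi$-pattern in $K$. So its label satisfies $\psi$ in $K$, and hence in $L$.
\end{itemize}

\begin{lem}\label{base}
The field $k_0$ is sound. If $K$ is sound and $\bar t\in\EE$ is algebraically independent over $K$, then $K(\bar t)$ is sound.
\end{lem}

\begin{proof}
By Lemma~\ref{curves} there are no patterns in $k_0$. Since the curves $C_{f_n}$ have positive genus, the marked values of a pattern in $K(\bar t)$ lie in $K$. Now apply (A) and (B).
\end{proof}

\begin{lem}\label{large}
Let $E$ be a large field, $\bar b\in E^n$, and $G\in E[Y_1,Y_2,Y_3]$ nonzero. Then $\pi_\psi(\bar b)$ has a witness $\bar y\in E^3$ with $G(\bar y)\ne0$.
\end{lem}

\begin{proof}
It suffices to find such a witness in $E((s))$. Choose $y_1,y_2\in E$ so that $G(y_1,y_2,Y_3)$ is a nonzero polynomial, and put $y_3=1/s$. As each $f_{\psi,j}$ is monic of even degree, each of the required values is a nonzero square times an element of $1+sE[[s]]$. So it is a nonzero square.
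\end{proof}

\begin{prop}\label{adjoin}
Let $K$ be sound and $K\models\psi(\bar b)$. Then $K$ has a sound regular extension $L$ with $L\models\pi_\psi(\bar b)$.
\end{prop}

\begin{proof}
By Lemma~\ref{large} and saturation there is a $\psi$-pattern $Q$ in $\EE$ with label $\bar b$ whose remaining coefficients $y_1,y_2,y_3$ are algebraically independent over $K$. Let $L\sub\EE$ be generated over $K(\bar y)$ by square roots of the $f_{\psi,j}(Q(j))$, $1\le j\le 2d$. The linear part of $Q(j)$ in $\bar y$ is $j^n(y_1+jy_2+j^2y_3)$, and any three of these are independent. So $L/K$ is regular and Proposition~\ref{rigid} applies.

Let $Q'$ be a $\psi'$-pattern in $L$. If $\psi'\ne\psi$ then all its marked values lie in $K$. If $\psi'=\psi$ then each marked value $Q'(j)$ lies in $K$ or equals $Q(j)$. By (A), either $Q'\in K[W]$, or $\psi'=\psi$ and $Q'=Q$. In the first case we apply (B). In the second case the label is $\bar b$, which satisfies $\psi$ in $L$ by persistence. So $L$ is sound.
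\end{proof}

Call a $T$-field \emph{closed} if it is existentially closed in the class of sound $T$-fields. Every sound field has a closed extension.

\begin{cor}\label{closure}
\begin{enumerate}
\item A closed field satisfies $\forall\bar X\,(\pi_\psi\leftrightarrow\psi)$ for every persistent $\psi$.
\item If a $T$-field satisfies all these equivalences, then each of its sound extensions is regular.
\item Every sound field has a closed regular extension.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Proposition~\ref{adjoin}. For (2), let $\psi(\bar X)$ say that the polynomial with coefficients $\bar X$ has no root. If $\pi_\psi(\bar b)$ holds in a field, then it holds in every extension, so $\psi(\bar b)$ holds in every sound extension. For (3), apply Proposition~\ref{adjoin} transfinitely to a sound field $K$. This gives a sound regular extension $K_1$ in which $\pi_\psi(\bar b)$ holds whenever $K\models\psi(\bar b)$. By the argument for (2), any closed extension of $K_1$ is regular over $K$.
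\end{proof}

\subsection{Step 2: Ultraproducts}

\begin{thm}\label{companion}
The closed fields form an elementary class, and its theory is model complete in $\LL$.
\end{thm}

\begin{proof}
The existentially closed models of an inductive theory are closed under elementary substructures. If they are also closed under ultraproducts, then they form an elementary class with a model complete theory; see~\cite[Chapters~8 and~9]{Ho}.

So let $K=\prod K_i/\mathcal U$ with each $K_i$ closed. Then $K$ is sound. Let $\xi(\bar X,\bar c)$ be a quantifier-free formula over $K$ that has a solution $\bar u$ in a sound extension $L$. We must find a solution in $K$. We may assume that $L=K(\bar u)\neq K$. By Corollary~\ref{closure} and \L o\'s's theorem, $L/K$ is regular.

Write $L=K(\bar t,s)$ as the function field of an absolutely irreducible $G\in K[\bar U,V]$ that is monic in $V$. For almost all $i$ the component $G_i$ of $G$ is absolutely irreducible; we discard the other indices. Let $L_i$ be the function field of $G_i$ over $K_i$, for the moment as a pure field. Put $L^*=\prod L_i/\mathcal U$. Then $L$ is naturally a subfield of $L^*$.

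\emph{Claim 1: $L^*/L$ is regular.} This is as in~\cite{vdDS}. Let $R=\prod K_i(\bar U)/\mathcal U$. Suppose that a nonzero element $(p_i/q_i)_i$ of $R$, written in lowest terms, is algebraic over $K(\bar U)$. It is a root of a polynomial over $K[\bar U]$ with nonzero constant coefficient. For almost all $i$, $p_i$ and $q_i$ divide the components of the constant and the leading coefficient respectively. So their degrees are bounded, and the element lies in $K(\bar U)$. Thus $R/K(\bar U)$ is regular. As $L^*=RL$, the claim follows.

Call a pattern in $L$ \emph{new} if it is not in $K[W]$, and similarly for $L_i/K_i$. Take $B$ from Lemma~\ref{bound}, valid for all the $G_i$. Let $\Psi$ be the set of persistent formulas that use some $f_n$ with $5\le n\le B$. It is finite. A new pattern has a marked value outside the base field. So if $L_i$ contains a new $\psi$-pattern, then $\psi\in\Psi$.

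\emph{Claim 2: if $Q_i$ is a new $\psi$-pattern in $L_i$ for almost all $i$, then $Q=(Q_i)_i$ is a new $\psi$-pattern in $L$.} Each marked value of $Q_i$ lies in $K_i$ or satisfies an equation of bounded degree as in Lemma~\ref{bound}. So the marked values of $Q$ are algebraic over $K(\bar t)$, and by Claim~1 they lie in $L$. Hence $Q\in L[W]$. It is a pattern in $L^*$, and so in $L$ by Claim~1. It is new by \L o\'s's theorem.

By (A), a new $\psi$-pattern in $L$ is determined by $d$ marked values outside $K$. By Fact~\ref{deF} there are therefore only finitely many pairs $(\psi_\nu,Q_\nu)$ such that $\psi_\nu\in\Psi$ and $Q_\nu$ is a new $\psi_\nu$-pattern in $L$. Let $\bar b_\nu$ be the label of $Q_\nu$. Express $\bar u$ and the $\bar b_\nu$ as rational functions $\bar u(\bar t,s)$ and $\bar b_\nu(\bar t,s)$ over $K$. Let $\chi(\bar U,V)$ be an $\LL$-formula over $K$ which says that:
\begin{itemize}
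\item $G(\bar U,V)=0$ and the denominators of these rational functions are nonzero;
\item $\xi(\bar u(\bar U,V),\bar c)$ holds;
\item for each $\nu$, every quantifier-free constituent of $\psi_\nu$ has the same truth value at $\bar b_\nu(\bar U,V)$ as it has at $\bar b_\nu$ in $L$.
\end{itemize}
The formula $\exists V\chi$ has the solution $\bar t$ in $\EE$, which is algebraically independent over $K$. By Lemma~\ref{generic}, for almost all $i$ the corresponding formula over $K_i$ has a solution that is algebraically independent over $K_i$. We use it to embed $L_i$ in $\EE$ over $K_i$. This makes $L_i$ a $T$-field in which $\xi(\bar X,\bar c_i)$ has a solution.

We claim that almost all $L_i$ are sound. Otherwise, for almost all $i$ there is a pattern $Q_i$ in $L_i$ whose label fails the associated formula. By (B) these patterns are new. As $\Psi$ is finite, we may assume that they all belong to the same formula. By Claim~2 this formula is some $\psi_\nu$ and $(Q_i)_i=Q_\nu$. Since $L$ is sound, $L\models\psi_\nu(\bar b_\nu)$. The quantifier-free constituents of $\psi_\nu$ keep their truth values in $L^*$ by the choice of $\chi$, and the other constituents keep theirs by Claim~1. So $L^*\models\psi_\nu(\bar b_\nu)$, which contradicts the choice of the $Q_i$.

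Since $K_i$ is closed, $\xi(\bar X,\bar c_i)$ has a solution in $K_i$ for almost all $i$. So $\xi(\bar X,\bar c)$ has a solution in $K$.
\end{proof}

\subsection{Step 3: Types}

\begin{lem}\label{types}
Let $K_1,K_2$ be closed fields that are regular extensions of a $T$-field $F$. Then $K_1$ and $K_2$ are elementarily equivalent over $F$.
\end{lem}

\begin{proof}
By Lemma~\ref{generic} we may assume that $K_1$ and $K_2$ are free over $F$, and hence linearly disjoint. Then $K_1K_2$ is regular over each of them. By Lemma~\ref{compositum} and (A), every pattern in $K_1K_2$ has all its coefficients in $K_1$ or all in $K_2$. So $K_1K_2$ is sound by (B). By Theorem~\ref{companion}, a closed extension of $K_1K_2$ is an elementary extension of both fields.
\end{proof}

Let $T^*$ be the theory of closed fields that are regular over $k_0$. It is consistent by Lemma~\ref{base} and Corollary~\ref{closure}, and complete by Lemma~\ref{types}.

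\begin{prop}\label{normalform}
Modulo $T^*$, every $\LL$-formula $\theta(\bar X)$ is equivalent to $\exists Z\,\pi_\psi(\bar X,Z)$ for some persistent $\psi$.
\end{prop}

\begin{proof}
Let $K\models T^*$ and $K\models\theta(\bar a)$. Let $F$ be the relative algebraic closure of $k_0(\bar a)$ in $K$. Consider the set of all persistent formulas that hold in $K$ of an enumeration of $F$. A realization of this set in a model $K'$ of $T^*$ is an embedding $\sigma:F\to K'$ of $T$-fields. It sends irreducible polynomials of degree greater than $1$ to polynomials without roots in $K'$. So $K'/\sigma F$ is regular, and $K'\models\theta(\sigma\bar a)$ by Lemma~\ref{types}.

By compactness there are a finite tuple $\bar e$ in $F$ and a persistent formula $\psi_0(\bar X,\bar V)$, true of $(\bar a,\bar e)$, that implies $\theta(\bar X)$ modulo $T^*$. Choose $z$ with $k_0(\bar a,\bar e)=k_0(\bar a,z)$, and write the entries of $\bar e$ as rational functions of $\bar a,z$ over $k_0$. Substitute these functions in $\psi_0$, require their denominators to be nonzero, and clear denominators. This gives a persistent formula $\psi_1(\bar X,Z)$ that is true of $(\bar a,z)$ and implies $\theta(\bar X)$.

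By compactness again, $\theta$ is equivalent to a finite disjunction of formulas $\exists Z\,\psi_1$ of this kind. Persistent formulas are closed under disjunction, so $\theta$ is equivalent to $\exists Z\,\psi$ for a persistent $\psi$. Now apply Corollary~\ref{closure}(1).
\end{proof}

\begin{lem}\label{dense}
Let $K\models T^*$ and let $E$ be the relative algebraic closure of $K$ in $\EE$. Then $K$ meets every infinite $E$-definable subset of $\EE$, and $E\preceq\EE$.
\end{lem}

\begin{proof}
Let $\varphi(X,\bar c)$ define an infinite set, with $\bar c$ in $E$. Let $\rho(\bar Y)$ isolate the algebraic type of $\bar c$ over $K$ in $\EE$. Let $\varphi'(X)$ be a quantifier-free formula over $K$ that is equivalent in $\EE$ to $\exists\bar Y(\rho(\bar Y)\wedge\varphi(X,\bar Y))$. It has a solution $t$ transcendental over $K$, and $K(t)$ is sound by Lemma~\ref{base}. So it has a solution $a\in K$. By the choice of $\rho$, $\EE\models\varphi(a,\bar c)$. Finite $E$-definable sets lie in $E$ by algebraic boundedness. So $E\preceq\EE$ by the Tarski--Vaught test.
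\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be any model of $T^*$, and let $E$ be as in Lemma~\ref{dense}. That lemma gives (1). A $\emptyset$-definable subset of $E^n$ is defined by a quantifier-free, hence persistent, formula $\psi$. Its trace on $K^n$ is defined by $\pi_\psi$, which gives (2). Proposition~\ref{normalform} gives (3). Finally let $\psi$ be $X\ne X$. Then $\pi_\psi(0)$ fails in $K$, whereas it holds in every large field by Lemma~\ref{large}. This gives (4).
\end{proof}

\section{Residue fields and value groups}\label{s:hens}

Let $K\models T^*$ and let $E$ be as in Lemma~\ref{dense}. Let $\sim$ be an equivalence relation with infinite classes on a set $D\sub\EE$, both $\emptyset$-definable in $T$. The examples to keep in mind are congruence modulo $\MM$ on $\OO$, and the relation of having the same value on $\EE^\times$. By Lemma~\ref{dense}, $D(K)/{\sim}=D(E)/{\sim}$.

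\subsection{The induced structure}

\begin{prop}\label{induced}
Let $F\sub K$ be a $T$-field with $K/F$ regular. Every subset of $(D(K)/{\sim})^n$ that is definable in $K$ over $F$ is definable in $E$ over $F$.
\end{prop}

\begin{proof}
Let $\theta(\bar X)$ define the preimage of the set in $D(K)^n$. Consider complete $n$-types over $F$ in the sense of $K$. Call such a type \emph{free} if each realization $\bar a$ is algebraically independent over $F$ and $F(\bar a)$ is relatively algebraically closed in the ambient model. The free types form a closed set. By Lemma~\ref{types} a free type is determined by its quantifier-free part. So by compactness there is a quantifier-free formula $\varphi(\bar X)$ over $F$ that agrees with $\theta$ on all free types.

Let $\bar b\in D(K)^n$. Let $\bar a\in\EE^n$ be algebraically independent over $K$ with $a_i\sim b_i$ for all $i$; such tuples exist because the classes are infinite. By Lemma~\ref{base} and Corollary~\ref{closure} there is a closed regular extension $K'$ of $K(\bar a)$. Then $K\preceq K'$, and the type of $\bar a$ over $F$ in $K'$ is free. Hence
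\[
K\models\theta(\bar b)\iff K'\models\theta(\bar a)\iff\EE\models\varphi(\bar a).
\]
So $\theta(\bar b)$ holds if and only if $\varphi(\bar X)\wedge\bigwedge_i X_i\sim b_i$ has a solution that is algebraically independent over $K$. By Lemma~\ref{generic} this is expressed by a quantifier-free $\LL$-formula in $\bar b$ with parameters in $F$.
\end{proof}

\subsection{Omitting a type}

\begin{lem}\label{omit}
Suppose that $T$ has a model $E_0$ in which every $\sim$-class is $\emptyset$-definable, say by the formulas $\delta_m(X)$. Then the type
\[
\Phi(X)=\{X\in D\}\cup\{\neg\delta_m(X)\}_m
\]
is not isolated modulo $T^*$.
\end{lem}

\begin{proof}
Suppose that a formula consistent with $T^*$ implies $\Phi$. It defines a nonempty set in $K$, since $T^*$ is complete. By Proposition~\ref{induced} with $F=k_0$, the union of the $\sim$-classes of $E$ that meet this set is $\emptyset$-definable in $E$. It is a nonempty subset of $D(E)$ disjoint from every $\delta_m(E)$. As $E\equiv E_0$, this contradicts the assumption on $E_0$.
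\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:val}]
In each case $T$ will be the theory of a henselian valued field, possibly enriched. It satisfies the hypotheses of Theorem~\ref{main} by Lemma~\ref{examples}. For $K\models T^*$, the valuation ring is defined in $K$ by some $\pi_\psi$. Since $K$ meets every ball of $E$, it is dense in $E$. In particular the two fields have the same residue field and value group.

(a) Let $T$ be the theory of the given valued field. The henselization $K^h$ lies in $E$ and is dense in it. As $E/K^h$ is algebraic, Krasner's Lemma gives $E=K^h$.

(b) Let $T$ be the theory of $E_0=\Q_p$. Each set $\{x:v(x)=m\}$ with $m\in\Z$ is $\emptyset$-definable. By Lemma~\ref{omit} and the Omitting Types Theorem we may choose $K\models T^*$ with value group $\Z$. Its residue field is $\mathbb F_p$ and $v(p)=1$. So its completion is $\Q_p$.

(c) Let $E_0$ be the Hahn field $k((\Gamma))$ with its angular component map and the given relations on $k$ and $\Gamma$. Name every element of $k$ and of $\Gamma$ in its own sort. Let $T$ be the theory of the field sort with all its $\emptyset$-definable relations; here $k_0=\Q$. Apply Lemma~\ref{omit} to both of the equivalence relations mentioned at the beginning of this section. By the Omitting Types Theorem there is a model $K$ of $T^*$ whose residue field and value group consist of the named elements only. So they are $k$ and $\Gamma$, with the given relations. These relations are $\emptyset$-definable in the pure field $K$ by Theorem~\ref{main}(2). By Proposition~\ref{induced} with $F=K$, and by Lemma~\ref{examples}, every relation on $k$ or on $\Gamma$ that is definable in $K$ is already definable, with parameters, in the given structure on that sort.
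\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
Identify the universe of the structure with a subset of $\Q$. Apply Corollary~\ref{cor:val}(c) with $\Gamma=\Z$ and $k=\Q$, adding this subset and the graphs of the basic relations and functions to $k$.
\end{proof}

\section{Henselianity with QE}\label{s:qe}

In the fields constructed above, $P_2$ is not open in any valuation topology. Otherwise every $\pi_\psi$ would hold everywhere, by the computation in Lemma~\ref{large}. Theorem~\ref{thm:qe} shows that, in the cases it covers, a counterexample to converse QE would likewise need badly behaved power predicates. We use the approximation method of~\cite{MMV83}. In place of the reduction to rank $1$ in~\cite{Yin} we use the following result.

\begin{fact}[Kuhlmann~\cite{Ku}]\label{kuhlmann}
Let $a\in K^h\setminus K$. Then there are $\alpha\in vK$ and a nonzero convex subgroup $\Delta$ of $vK$ such that $\alpha+\Delta$ is a cofinal subset of $\{v(a-c):c\in K\}$.
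\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
The condition is necessary by Newton's Lemma. Assume that it holds, and suppose that there is an $a\in K^h\setminus K$. After an affine substitution over $K$ we may assume that $v(a)=0$ and that $\alpha=0$ in Fact~\ref{kuhlmann}. Let $w$ be the coarsening of $v$ with value group $vK/\Delta$. Let $k$ be the residue field of $(K,w)$, with the valuation induced by $v$. By hypothesis $v(N)\in\Delta$ for all integers $N\geq1$, so $k$ has characteristic $0$. The $w$-residue $a_0$ of $a$ is a limit of elements of $k$ and does not lie in $k$. It is algebraic over $k$, of some degree $n\ge2$, and $k$ is dense in $k(a_0)$.

Consider the set of coefficient tuples of those monic polynomials of degree $n$ that have a root in $K$. By QE, and by distinguishing cases for each occurrence of $D$, it is a Boolean combination of conditions
\[
G=0,\qquad v(G)\le v(G'),\qquad P_m(G),
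\]
where $G,G'$ come from a finite set $\mathcal G$ of nonzero polynomials over $K$. Let $N$ be the product of the exponents $m$ that occur. For $G\in\mathcal G$ choose a scalar multiple with $w$-integral coefficients and nonzero reduction $G_0$ over $k$.

The characteristic polynomials of the primitive elements of $k(a_0)/k$ are Zariski dense among the monic polynomials of degree $n$. So we can choose one, $A_0$, at whose coefficient tuple no $G_0$ vanishes. Lift it to a monic polynomial $A$ with $w$-integral coefficient tuple $\bar c$. As $A_0$ is irreducible, $A$ has no root in $K$.

Over $k(a_0)$ we have $A_0=(Z-b)R$ with $R$ monic. Approximate $b$ and the coefficients of $R$ by elements of $k$, lift the approximations to $K$, and multiply out. We obtain a monic polynomial with a root in $K$, whose coefficient tuple $\bar c'$ has residue as close as we wish to that of $\bar c$. For a sufficiently good approximation,
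\[
G(\bar c')/G(\bar c)\in1+N^2\MM\qquad(G\in\mathcal G).
\]
Hence $\bar c$ and $\bar c'$ satisfy the same conditions of the three kinds above. This is a contradiction.
\end{proof}

\section{Naturality of language}\label{s:nat}

Yin's criterion asks whether QE in a language characterizes a property. Corollary~\ref{cor:val} shows that for henselianity the criterion cannot be relaxed to model completeness in any language of the usual kind, whatever the residue field and value group in residue characteristic $0$. For example, take $\Gamma=\Z$ in Corollary~\ref{cor:val}(c). The resulting field carries an angular component map and satisfies all the algebraic hypotheses of the Denef--Pas converse theorem of~\cite[Section~5]{Yin}. Every formula with free variables in the field sort is equivalent to one of the form~\eqref{normal}, and yet the field is not henselian.

The Ax--Kochen--Ershov principle does not detect henselianity either. Fix the choice of the polynomials $f_{\psi,j}$ for the language of valued fields, and let $T$ range over the complete theories of henselian valued fields of residue characteristic $0$. Each $T^*$ is complete and determines $T$. So two of the resulting non-henselian fields are elementarily equivalent if and only if their residue fields and value groups are.

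\begin{rem}
Junker and Koenigsmann~\cite{JK} proved that in a large model complete field, model-theoretic and field-theoretic algebraic closure coincide. Largeness cannot be omitted here. Let $T$ be the theory of algebraically closed fields with a constant $t$ for a transcendental element, so that $k_0=\Q(t)$. Then the pure field underlying a model of $T^*$ is model complete, and the transcendental element $t$ is $\emptyset$-definable in it.
\end{rem}

Our method needs the quantifiers $Y_1,Y_2,Y_3$, because it adjoins square roots only of elements that are transcendental over the field built so far. To remove them one would have to control rational points in infinite towers of algebraic extensions, and Proposition~\ref{rigid} says nothing about those.

\begin{ques}
Can the number of quantifiers in~\eqref{normal} be lowered, if an arbitrary quantifier-free formula of $\LL_{Mac}$ is allowed in place of the conjunction? Whether it can be lowered to $0$ for some non-henselian valued field is the question of~\cite{MMV83}.
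\end{ques}

\end{document}
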